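\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Disjoint components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

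\begin{document}

\begin{abstract}
Every irreducible component of the Hilbert scheme of $d$ points in
affine $n$-space meets the smoothable component, and all components
have a common point if $n \geq d-1$. We show that the situation is
very different when $n \geq 4$ is fixed and $d$ is large. The Hilbert
scheme of $d$ points on any smooth quasi-projective $n$-fold then has
at least $c\, d^{1-1/n}$ {\em pairwise disjoint} irreducible
components, where $c > 0$ depends only on $n$. This holds in every
characteristic. The proof combines a degeneration to Borel-fixed
points with a construction of elementary components whose members
contain a fat point of almost their full length.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert schemes of projective space are connected by a theorem of
Hartshorne \cite{Ha}, and Reeves \cite{Re} began the study of the way
in which their irreducible components meet. Both authors degenerate a
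given ideal to a Borel-fixed one. For the Hilbert scheme
$\Hilb^d(\Aff^n)$ of $d$ points, this method shows that each component
contains a monomial ideal. Monomial ideals are smoothable, so each
component meets the smoothable component. There is no other component
if $n \leq 2$ (see \cite{Fo}), but there are others if $n \geq 3$ and
$d$ is large (see \cite{Ia}). Many individual components have been
found since (see, e.g., \cite{IE}, \cite{Sh}, \cite{CEVV}, \cite{Je},
\cite{SS}, \cite{GGGL}), and they can be highly singular (see
\cite{Je2}).

Less is known about how these components meet each other. If
$n \geq d-1$, then they all pass through one point, because every
$d$-dimensional algebra degenerates to the local algebra whose maximal
ideal has square zero. It is natural to ask whether a common point
exists for all $n$ and $d$, with the lexsegment ideal of largest
initial degree as the obvious candidate. Failing this, one may ask
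whether any two components meet, or whether a bounded number of points
suffices to meet every component. Disjoint components are known to
occur for Hilbert polynomials of positive degree (see \cite{Ra}). To
our knowledge, none of the three questions has been decided for
Hilbert schemes of points.

In this paper we answer all three in the negative for every
$n \geq 4$. For all large $d$ we produce at least $c\, d^{1-1/n}$
pairwise disjoint components, where $c > 0$ depends only on $n$ (see
Theorem \ref{thm:main}). Affine space can be replaced by any smooth
quasi-projective variety of dimension $n$, and the characteristic is
arbitrary. We do not settle the case $n = 3$.

The proof requires new elementary components, that is, components
whose members are supported at one point. We construct ideals $I$ with
$\fm^{r+4} \subset I \subset \fm^r$, for arbitrarily large $r$, such
that every small deformation of the corresponding scheme still
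contains a point of multiplicity $r$ (see Theorem \ref{thm:thin} and
Proposition \ref{prop:nbhd}). This fat point accounts for almost the
whole length. We rely on the criterion of trivial negative tangents,
which is due to Jelisiejew \cite{Je} and has its origin in work of
Iarrobino and Emsalem \cite{IE}. The device of adding socle elements
to a monomial ideal in two groups of variables is taken from \cite{Je}
and from Satriano and Staal \cite{SS}. In their families the socle
degree is at least about twice the initial degree, which is too large
for our purpose. We use a staircase with many steps instead, and we
have to exclude tangent vectors that connect different steps.

The plan of the paper is the following. Section \ref{sec:basics}
collects the facts about Hilbert schemes that we need. General
references are \cite{MS} and \cite{CEVV}.

The ideals just mentioned are constructed in Section \ref{sec:stair}.

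In Section \ref{sec:limits} we study limits of schemes that contain
$n$ fat points. Any $n$ points lie on a hyperplane. This attaches a
numerical function to the multiplicities, and we show that it can
still be detected in a Borel-fixed limit (see Proposition
\ref{prop:profile}).

The two ingredients are combined in Section \ref{sec:main}. Section
\ref{sec:final} contains a consequence for the incidence graph of the
components, an example with $32$ points, and two open problems.

\section{Hilbert schemes of points and some properties}
\label{sec:basics}

We work over an algebraically closed field $K$ of any characteristic,
and all points are closed points. Let $R$ be a polynomial ring over
$K$ in $n$ variables, and let $\fm$ be the ideal generated by the
variables. The letter $V$ always stands for a smooth quasi-projective
variety of dimension $n$. For $P \in V$ and $r \geq 0$, the {\em fat
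point} $rP$ is the subscheme defined by the $r$-th power of the ideal
of $P$. Its length is
$$ \lambda(r) := \binom{r+n-1}{n}. $$

\begin{rem} \label{rem:facts}
The following facts are standard.
\begin{itemize}
\item[(i)] The tangent space to $\Hilb^d(\Aff^n)$ at $[I]$ is
$\Hom_R(I,R/I)$. It is graded if $I$ is homogeneous. The tangent
vectors given by translations are the linear combinations of the $n$
partial derivatives, viewed as maps $I \to R/I$.

\item[(ii)] Let $\cB$ be the set of monomials outside a monomial ideal
of colength $d$. The ideals $I$ for which $\cB$ is a basis of $R/I$
form an affine open subscheme $U_{\cB}$ of $\Hilb^d(\Aff^n)$. Its
coordinate ring is generated by the functions $c_{f,b}$ defined by
$$ f \equiv \sum_{b \in \cB} c_{f,b}\, b \pmod I, $$
where $f$ runs over the monomials of $R$ (see
\cite[Chapter 18]{MS}).

\item[(iii)] Taking unions defines an \'etale morphism to
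$\Hilb^{d_1+\cdots+d_k}(V)$ from the open subscheme of
$\prod_i \Hilb^{d_i}(V)$ on which the supports are pairwise disjoint.

\item[(iv)] Let $E \subset V$ be a finite set. By the Chinese
Remainder Theorem, $E$ has an open neighborhood $V'$ with an \'etale
morphism $\pi: V' \to \Aff^n$ that is injective on $E$. The subschemes
$Z \subset V'$ of length $d$ that are embedded by $\pi$ form an open
subset of $\Hilb^d(V)$, which contains all those supported in $E$. On
this subset, $Z \mapsto \pi(Z)$ is a morphism to $\Hilb^d(\Aff^n)$.
The map $\pi$ identifies completed local rings. Hence every finite
subscheme of $\Aff^n$ supported in $\pi(E)$ is the isomorphic image of
one supported in $E$. Moreover, for $P$ in the support of $Z$, we have
$rP \subset Z$ if and only if $r\pi(P) \subset \pi(Z)$.
\end{itemize}
\end{rem}

The next notion comes from \cite{Je}. We include linear independence
in the definition so that the characteristic plays no role.

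\begin{defn}
A homogeneous $\fm$-primary ideal $I$ has {\em trivial negative
tangents} if the $n$ partial derivatives form a basis of
$\Hom_R(I,R/I)_{<0}$.
\end{defn}

The following statement is contained in Jelisiejew's description of
the Hilbert scheme near such an ideal by means of the
Bia{\l}ynicki-Birula decomposition (see \cite{Je}). We give a direct
argument for the part that we use.

\begin{prop} \label{prop:nbhd}
Let $I \subset \fm^r$ be an ideal of colength $d$ with trivial
negative tangents. Then $[I]$ has an open neighborhood in
$\Hilb^d(\Aff^n)$ each member of which is supported at a single point
$P$ and contains $rP$.
\end{prop}

\begin{proof}
Let $\cB$ be the set of monomials outside an initial ideal of $I$, so
that $[I] \in U := U_{\cB}$. Scaling the variables gives a
$\mathbb Z$-grading of $\cO(U)$ with
$\deg c_{f,b} = \deg f - \deg b$. The maximal ideal of $[I]$ is
homogeneous, and the degree $j$ part of the cotangent space at $[I]$
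is dual to $\Hom_R(I,R/I)_{-j}$. Thus there are
$z_1,\ldots,z_n \in \cO(U)_1$ whose classes form a basis of the part
of positive degree of the cotangent space. Let $U' \subset U$ be the
closed subscheme that they define, and let $\fn \subset \cO(U')$ be
the maximal ideal of $[I]$.

The space $\fn/\fn^2$ vanishes in positive degrees, and hence so does
each $\fn^k/\fn^{k+1}$. Therefore all homogeneous elements of positive
degree in $\cO(U')$ lie in $\bigcap_k \fn^k$. By Krull's intersection
theorem, this finitely generated ideal vanishes on an open
neighborhood $U''$ of $[I]$ in $U'$. Let $[I'] \in U''$. Then
$c_{f,b}(I') = 0$ whenever $\deg b < \deg f$. In particular, $I'$
contains all monomials of large degree. Furthermore, $I'$ is spanned
by the polynomials $f - \sum_b c_{f,b}(I')\, b$ with $f \notin \cB$,
and these monomials $f$ have degree at least $r$. So
$I' \subset \fm^r$.

It remains to see that the translates of the members of $U''$ fill a
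neighborhood of $[I]$. The scheme $\Aff^n \times U'$ is isomorphic to
the scheme of pairs $(v,Z) \in \Aff^n \times \Hilb^d(\Aff^n)$ with
$Z - v \in U$ and $z_i(Z-v) = 0$ for all $i$. By Remark
\ref{rem:facts}(i) and the choice of the $z_i$, the Jacobian matrix of
these $n$ equations with respect to $v$ is invertible at $(0,[I])$.
Hence the translation map $\Aff^n \times U' \to \Hilb^d(\Aff^n)$ is
\'etale, and thus open, near $(0,[I])$.
\end{proof}

We will also use an elementary observation about linear syzygies.

\begin{lem} \label{lem:mult}
Let $X$ be a set of at least two variables of $R$, let $a \geq 0$, and
let $\psi: K[X]_a \to R$ be a $K$-linear map. Assume that
$x' \psi(xf) = x \psi(x'f)$ for all $x,x' \in X$ and
$f \in K[X]_{a-1}$. Then $\psi$ is multiplication by an element of
$R$. In particular, $\psi = 0$ if $\psi$ is homogeneous of negative
degree.
\end{lem}

\begin{proof}
Any two monomials of degree $a$ in $X$ are connected by a sequence of
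exchanges of one variable. Hence the rational function $\psi(w)/w$ is
the same for all such monomials $w$. Its denominator divides $x^a$ and
$(x')^a$ for two distinct variables $x$ and $x'$, so it is a
polynomial.
\end{proof}

\section{Staircase ideals with trivial negative tangents}
\label{sec:stair}

In this section we assume $n \geq 4$ and divide the variables of $R$
into two groups $X = \{x_1,\ldots,x_p\}$ and $Y = \{y_1,\ldots,y_q\}$
with $p,q \geq 2$. We write $R_{a,b} = K[X]_a \cdot K[Y]_b$. Fix an
integer $t \geq 1$ and put $r = 5t$.

\begin{defn}
The {\em staircase ideal} $J \subset R$ is the ideal generated by the
spaces
$$ G_k := R_{5k,\,5(t-k)}, \qquad 0 \leq k \leq t. $$
For $1 \leq k \leq t$ we set $a_k = 5k-1$ and $b_k = 5(t-k)+4$, and we
define
$$ T = \bigoplus_{k=1}^t R_{a_k,b_k}, \qquad
T_X = \bigoplus_{k=1}^t R_{a_k-1,b_k}, \qquad
T_Y = \bigoplus_{k=1}^t R_{a_k,b_k-1}. $$
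\end{defn}

Since $b_{t+1-k} = a_k$, the construction is symmetric in $X$ and $Y$.

\begin{rem} \label{rem:stair}
The space $R_{a,b}$ is contained in $J$ if
$\lfloor a/5 \rfloor + \lfloor b/5 \rfloor \geq t$, and otherwise it
meets $J$ in zero. This has the following consequences.
\begin{itemize}
\item[(i)] We have $\fm^{r+4} \subset J \subset \fm^r$.
\item[(ii)] We may identify $[R/J]_{r+3}$ with $T$ and $[R/J]_{r+2}$
with $T_X \oplus T_Y$. Moreover, $X \cdot T_Y \subset J$ and
$Y \cdot T_X \subset J$.
\item[(iii)] The socle of $R/J$ is $T$. Indeed, if $R_{a+1,b}$ and
$R_{a,b+1}$ lie in $J$ and $R_{a,b}$ does not, then
$a \equiv b \equiv 4 \pmod 5$ and $a+b = r+3$.
\end{itemize}
\end{rem}

For every subspace $S \subset T$, the sum $J+S$ is a homogeneous
ideal. We will show that its negative tangents are governed by two
independent systems of linear equations, one for each group of
variables. To write them down, consider the free $K[Y]$-submodules
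$$ F = \bigoplus_{k=0}^t K[X]_{5k} \cdot K[Y], \qquad
F' = \bigoplus_{k=1}^t K[X]_{5k-1} \cdot K[Y] $$
of $R$. Note that $T = [F']_{r+3}$ and $X \cdot F' \subset F$.

\begin{defn} \label{def:rigid}
Let $S \subset T$ be a subspace. An {\em $X$-pair} for $S$ consists of
a $K[Y]$-linear map $\Phi: F \to F'$ that is homogeneous of degree
$-1$ and a $K$-linear map $\alpha: S \to T_X$ such that
\begin{equation} \label{eq:pair}
\Phi(x_i s) - x_i \alpha(s) \in S \qquad
\text{for all } s \in S \text{ and } 1 \leq i \leq p.
\end{equation}
Every derivation $\partial = \sum \kappa_i \,\partial/\partial x_i$
with $\kappa_i \in K$ gives an $X$-pair $(\partial|_F,\partial|_S)$,
because $\partial(x_i s) - x_i \partial(s) = \kappa_i s$. We call $S$
{\em $X$-rigid} if it has no other $X$-pairs. Exchanging $X$ and $Y$,
we define {\em $Y$-pairs} and {\em $Y$-rigid} subspaces.
\end{defn}

\begin{rem} \label{rem:open}
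For $i \neq j$, the coefficient of $x_j^{r-1}$ in
$\partial(x_i x_j^{r-1})$ is $\kappa_i$. Thus the derivations give a
space of $X$-pairs of dimension exactly $p$. As $S$ varies in the
Grassmannian of $N$-dimensional subspaces of $T$, the space of all
$X$-pairs is the kernel at $S$ of a morphism of vector bundles with
target $\Hom_K(S,T/S)^p$. Its dimension is upper semicontinuous. Hence
$X$-rigidity is an open condition, and so is $Y$-rigidity.
\end{rem}

\begin{lem} \label{lem:reduction}
If $S \subset T$ is both $X$-rigid and $Y$-rigid, then $I = J+S$ has
trivial negative tangents.
\end{lem}

\begin{proof}
Put $A = R/I$. It agrees with the bigraded ring $R/J$ in degrees at
most $r+2$, and with $R$ in degrees less than $r$. Evaluating on $G_t$
and $G_0$ as in Remark \ref{rem:open}, we see that the $n$ partial
derivatives are linearly independent in $\Hom_R(I,A)$.

Let $\varphi: I \to A$ be a homomorphism of degree $-e < 0$. Fix $k$,
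write $G_k = R_{a,b}$, and let $\psi: R_{a,b} \to R_{a',b'}$ be one of
the bigraded components of $\varphi|_{G_k}$, so $a'+b' = r-e$. For
$f \in R_{a-1,b}$ we have $x_j \varphi(x_i f) = x_i \varphi(x_j f)$ in
$[R/J]_{r-e+1}$. Therefore, unless $R_{a'+1,b'} \subset J$, the
identities
\begin{equation} \label{eq:xlin}
x_j \psi(x_i f) = x_i \psi(x_j f) \qquad (f \in R_{a-1,b})
\end{equation}
hold in $R$. Similarly, unless $R_{a',b'+1} \subset J$, we have
\begin{equation} \label{eq:ylin}
y_j \psi(y_i f) = y_i \psi(y_j f) \qquad (f \in R_{a,b-1}).
\end{equation}
Suppose that \eqref{eq:ylin} holds. Apply Lemma \ref{lem:mult} to the
maps $h \mapsto \psi(uh)$ on $K[Y]_b$, where $u$ is a monomial of
degree $a$ in $X$. It shows that $\psi$ is the restriction of a
$K[Y]$-linear map $K[X]_a \cdot K[Y] \to K[X]_{a'} \cdot K[Y]$ of
degree $-e$. If \eqref{eq:xlin} holds as well, then this map vanishes
on $K[X]_a$, again by Lemma \ref{lem:mult}, and so $\psi = 0$.

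Consequently, $\psi$ can be nonzero only if $R_{a'+1,b'}$ or
$R_{a',b'+1}$ lies in $J$. This means that $e = 1$ and that, for some
$l$,
$$ (a',b') = (5l-1,\,5(t-l)) \qquad \text{or} \qquad
(a',b') = (5l,\,5(t-l)-1). $$
In the first case \eqref{eq:ylin} holds, and in the second case
\eqref{eq:xlin} holds.

If $e \geq 2$, then it follows that $\varphi(J) = 0$. Since
$\fm S \subset J$, the space $\varphi(S)$ lies in the socle of $A$ in
a degree at most $r+1$. It is zero by Remark \ref{rem:stair}(iii), so
$\varphi = 0$.

Now let $e = 1$. Collecting the components of each of the two kinds,
we can write $\varphi = \Phi + \Psi$ on every $G_k$. Here
$\Phi: F \to F'$ is $K[Y]$-linear of degree $-1$, and $\Psi$ is a map
of the same sort with $X$ and $Y$ exchanged. We have
$Y \cdot \Psi(G_k) \subset J$. Thus, for $g \in G_k$ and
$h \in K[Y]_4$,
$$ \varphi(hg) = h\,\Phi(g) = \Phi(hg) \quad \text{in } A_{r+3} = T/S. $$
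For $s \in S$, the element $x_i s$ is a sum of such products $hg$.
Write $\varphi(s) = \alpha(s) + \beta(s)$ with $\alpha(s) \in T_X$ and
$\beta(s) \in T_Y$. As $x_i \beta(s) \in J$, the equation
$\varphi(x_i s) = x_i \varphi(s)$ is exactly \eqref{eq:pair}. Hence
$(\Phi,\alpha)$ is an $X$-pair, and by symmetry $(\Psi,\beta)$ is a
$Y$-pair. By assumption, both come from derivations with constant
coefficients. The sum of these derivations agrees with $\varphi$ on
$S$ and on all $G_k$, and thus on $I$.
\end{proof}

In order to find rigid subspaces, we mark each monomial in $X$ with
general forms in $Y$. For $b \geq 4$ put
$$ \gamma(b) = \dim K[Y]_b - \dim K[Y]_{b-4}. $$
Then $\gamma(b) \geq 4$ because $q \geq 2$. Define
$$ N_X = 1 + \sum_{k=1}^t \dim K[X]_{a_k}, \qquad
N'_X = 1 + \sum_{k=1}^t
\left( \left\lfloor \frac{\gamma(b_k)}{2} \right\rfloor - 1 \right)
\dim K[X]_{a_k}, $$
so that $N_X \leq N'_X$. The numbers $N_Y \leq N'_Y$ are defined
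symmetrically.

\begin{lem} \label{lem:rigid}
If $N_X \leq N \leq N'_X$, then $T$ has an $X$-rigid subspace of
dimension $N$.
\end{lem}

\begin{proof}
Let $\cM_k$ be the set of monomials of degree $a_k$ in $X$, and let
$\cM = \cM_1 \cup \cdots \cup \cM_t$. This is a $K[Y]$-basis of $F'$.
We denote the coefficient of $v \in \cM$ in $f \in F'$ by
$f_v \in K[Y]$. By the assumption on $N$, there are integers
$m_u \geq 1$, $u \in \cM$, with sum $N-1$ such that
$2(m_u+1) \leq \gamma(b_k)$ if $u \in \cM_k$. For $u \in \cM_k$ choose
general forms
$$ g_u,\; h_{u,1},\; \ldots,\; h_{u,m_u} \in K[Y]_{b_k}. $$
We call them the {\em labels} of $u$ and denote their span by $L_u$.

Two monomials in $\cM_l$ have at most $\gamma(b_l)$ labels together.
Every label $h$ has degree at least $4$, so the multiples of $h$ have
codimension at least $\gamma(b_l)$ in $K[Y]_{b_l}$. Since the labels
are general, we obtain:
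\begin{itemize}
\item[$(*)$] If $h$ is any label and $v,v' \in \cM_l$ are distinct,
then the labels of $v$ and $v'$ other than $h$ are linearly
independent modulo $h$.
\end{itemize}
In particular, all the labels of $v$ and $v'$ are linearly
independent. Let $S$ be the span of the elements
$$ u\,h_{u,j} \quad (u \in \cM,\; 1 \leq j \leq m_u)
\qquad \text{and} \qquad s^* = \sum_{u \in \cM} u\,g_u. $$
They form a basis of $S$, so $\dim S = N$. Note that $s_v \in L_v$ for
all $s \in S$ and $v \in \cM$.

Let $(\Phi,\alpha)$ be an $X$-pair for $S$, and put
$\theta_i(s) = \Phi(x_i s) - x_i \alpha(s) \in S$. For $i \neq j$
define a $K[Y]$-linear map $D_{ij}: F' \to F$ by
$$ D_{ij}(f) = x_j \Phi(x_i f) - x_i \Phi(x_j f). $$
If $s \in S$, then $D_{ij}(s) = x_j \theta_i(s) - x_i \theta_j(s)$.
Thus, for $v \in \cM$, the coefficient in $K[Y]$ of the monomial
$x_j v$ in $D_{ij}(s)$ is
\begin{equation} \label{eq:coeff}
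\theta_i(s)_v - \theta_j(s)_{v'} \in L_v \oplus L_{v'},
\qquad \text{where } v' = x_j v / x_i.
\end{equation}
Here and below, terms involving $v'$ are omitted if $x_i$ does not
divide $v$.

First take $s = uh$, where $u \in \cM$ and $h = h_{u,1}$. Given $i$,
pick any $j \neq i$. Since $D_{ij}(s) = h\,D_{ij}(u)$, the form
\eqref{eq:coeff} is divisible by $h$. By $(*)$, it is zero if
$u \notin \{v,v'\}$, and it is a scalar multiple of $h \in L_u$
otherwise. Hence $\theta_i(s)_v = 0$ for $v \neq u$, and
$\theta_i(s) = \kappa_i(u)\,s$ for some $\kappa_i(u) \in K$.
Cancelling $h$, we get
\begin{equation} \label{eq:diag}
D_{ij}(u) = \bigl(\kappa_i(u)\,x_j - \kappa_j(u)\,x_i\bigr)\,u
\qquad \text{for all } u \in \cM \text{ and } i \neq j.
\end{equation}

Next take $s = s^*$, and let $\kappa_i \in K$ be the coefficient of
$s^*$ when $\theta_i(s^*)$ is written in the above basis of $S$. By
\eqref{eq:diag}, the coefficient of $x_j v$ in $D_{ij}(s^*)$ is
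$\kappa_i(v)\,g_v - \kappa_j(v')\,g_{v'}$. We compare this with
\eqref{eq:coeff} in the basis of $L_v \oplus L_{v'}$ given by the
labels. The coefficients of $g_v$ show that $\kappa_i(v) = \kappa_i$
for all $v \in \cM$.

Subtract from $(\Phi,\alpha)$ the pair given by the derivation
$\sum \kappa_i\,\partial/\partial x_i$. This replaces $\theta_i(s)$ by
$\theta_i(s) - \kappa_i s$, so by \eqref{eq:diag} we may assume that
all $D_{ij}$ vanish. Then Lemma \ref{lem:mult} shows that $\Phi$ is
zero on each $K[X]_{5k}$, whence $\Phi = 0$. Furthermore, all the
forms \eqref{eq:coeff} are zero. Since $L_v \cap L_{v'} = 0$, this
gives $\theta_i(s) = 0$ for every $s \in S$. Thus $x_i \alpha(s) = 0$,
and $\alpha = 0$.
\end{proof}

Putting the two lemmas together, we obtain the ideals announced in the
introduction.

\begin{thm} \label{thm:thin}
For each $n \geq 4$ there is an integer $r_0 \geq 5$, depending only
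on $n$, with the following property. If $r \geq r_0$ is a multiple of
$5$, then $R$ contains a homogeneous ideal $I$ with trivial negative
tangents such that
$$ \fm^{r+4} \subset I \subset \fm^r. $$
\end{thm}

\begin{proof}
Take $p = 2$, $q = n-2$, and $N = N_Y$. Then $N \geq N_X$ because
$q \geq p$. We claim that $N \leq N'_X$ if $t$ is large. If $q = 2$,
then $N = N_X$, and the claim holds for all $t$. Let $q \geq 3$. Then
$\gamma(b) = 4b^{q-2}/(q-2)! + O(b^{q-3})$, and as $t \to \infty$ we
have
$$ N \sim \sum_{k=1}^t \frac{(5k)^{q-1}}{(q-1)!}
\sim \frac{5^{q-1}t^q}{q!}, \qquad
N'_X \sim \sum_{k=1}^t \frac{2\,(5(t-k))^{q-2}}{(q-2)!} \cdot 5k
\sim \frac{2 \cdot 5^{q-1}t^q}{q!}. $$
This proves the claim.

By Lemma \ref{lem:rigid} and its counterpart for $Y$, the Grassmannian
of $N$-dimensional subspaces of $T$ contains an $X$-rigid subspace and
a $Y$-rigid subspace. It is irreducible, so by Remark \ref{rem:open}
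its general member $S$ has both properties. Now Lemma
\ref{lem:reduction} and Remark \ref{rem:stair}(i) show that $I = J+S$
is as required.
\end{proof}

\begin{ex}
Let $p = q = 2$. For $t = 1$ the staircase ideal is
$(x_1,x_2)^5 + (y_1,y_2)^5$, one of the ideals from which the
constructions in \cite{Je} and \cite{SS} start. For $t = 2$ it is
$$ J = (x_1,x_2)^{10} + (x_1,x_2)^5 (y_1,y_2)^5 + (y_1,y_2)^{10}. $$
This ideal has colength $1425$, and $T = R_{4,9} \oplus R_{9,4}$ has
dimension $100$. Here $N_X = N_Y = 16$. Adding $16$ general elements
of $T$ to $J$ gives an ideal of colength $1409$ with trivial negative
tangents.
\end{ex}

\section{Limits of fat points with given multiplicities}
\label{sec:limits}

Our next goal is a necessary condition for a finite scheme to be a
limit of schemes containing fat points, for two different lists of
multiplicities at once. Fix $n \geq 2$ and $d \geq 1$. Put
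$\nu(m) = \binom{m+n-2}{n-1}$ for $m \geq 1$ and $\nu(m) = 0$ for
$m \leq 0$. This is the length of a fat point of multiplicity $m$ in
dimension $n-1$.

\begin{defn}
Let $\br = (r_1,\ldots,r_n)$ be a vector of non-negative integers.
\begin{itemize}
\item[(i)] We denote by $\Sigma_{\br}(V)$ the closure in $\Hilb^d(V)$
of the set of schemes that contain $r_1P_1 \cup \cdots \cup r_nP_n$
for some distinct points $P_1,\ldots,P_n$.
\item[(ii)] The {\em profile} of $\br$ is the function
$$ f_{\br}(e) = \sum_{i=1}^n \nu(r_i - e), \qquad e = 0,1,2,\ldots. $$
\end{itemize}
\end{defn}

Note that $\sum_e f_{\br}(e) = \sum_i \lambda(r_i)$. The profile lists
the lengths of the successive slices of the fat points along a
hyperplane through their support, as in Hirschowitz's m\'ethode
d'Horace \cite{Hi}.

Let $z_0,\ldots,z_n$ be coordinates on $\PP^n$, and let $H$ be the
hyperplane $z_0 = 0$. Let $B \subset \GL_{n+1}$ be a Borel subgroup
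that contains the diagonal matrices and stabilizes $H$. Then $H$ is
the only $B$-stable hyperplane. Let $\Gm \subset B$ be the subgroup
that scales $z_0$. If $Z \subset \PP^n$ is a finite $\Gm$-stable
subscheme, then its ring of functions $\cO(Z)$ is graded. We normalize
the grading so that $z_0/z_i$ has degree one for $i \geq 1$.

\begin{lem} \label{lem:borel}
If $Z \in \Sigma_{\br}(\PP^n)$ is fixed by $B$, then
$\dim \cO(Z)_e \geq f_{\br}(e)$ for all $e \geq 0$.
\end{lem}

\begin{proof}
Put $\ell = \sum_i \lambda(r_i)$. Let
$\mathcal W \subset \Hilb^{\ell}(\PP^n)$ be the closure, with its
reduced structure, of the set of unions
$W = r_1P_1 \cup \cdots \cup r_nP_n$ with distinct points $P_i \in H$.
The group $\Gm$ fixes $H$ pointwise. Hence it fixes each such union
and acts trivially on $\mathcal W$. The vector bundle on $\mathcal W$
with fibers $\cO(W)$ is therefore the direct sum of its weight
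subbundles. Their ranks can be computed at a union of fat points,
where we count the monomials in local coordinates in which the
equation of $H$ has exponent $e$. This gives
\begin{equation} \label{eq:ranks}
\dim \cO(W)_e = f_{\br}(e) \qquad \text{for all } W \in \mathcal W.
\end{equation}

Let $\Lambda \subset \Hilb^d(\PP^n)$ be the set of schemes that
contain a member of $\mathcal W$. It is closed because $\mathcal W$ is
projective and containment is a closed condition. It is also stable
under the stabilizer of $H$ in $\GL_{n+1}$. It follows that
$$ \Gamma = \{ (gH, gZ') : g \in \GL_{n+1},\; Z' \in \Lambda \} $$
is closed in $(\PP^n)^{\vee} \times \Hilb^d(\PP^n)$, and that its
fiber over $H$ is $\Lambda$. The image of $\Gamma$ in $\Hilb^d(\PP^n)$
is closed. As any $n$ points of $\PP^n$ lie on a hyperplane, this
image contains $\Sigma_{\br}(\PP^n)$.

Thus the hyperplanes $H'$ with $(H',Z) \in \Gamma$ form a nonempty
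closed $B$-stable set. By Borel's fixed point theorem (see
\cite[Theorem 10.4]{Bo}), this set contains $H$. So $Z$ contains some
$W \in \mathcal W$. The surjection $\cO(Z) \to \cO(W)$ respects the
gradings, and we conclude by \eqref{eq:ranks}.
\end{proof}

\begin{prop} \label{prop:profile}
If $\Sigma_{\br}(V)$ and $\Sigma_{\bs}(V)$ meet in $\Hilb^d(V)$, then
$$ \sum_{e \geq 0} \max\{ f_{\br}(e), f_{\bs}(e) \} \leq d. $$
\end{prop}

\begin{proof}
Let $Z_0$ be a common point, and apply Remark \ref{rem:facts}(iv) to
its support. The morphism $Z \mapsto \pi(Z)$ is defined near $Z_0$,
and it sends a scheme containing fat points at distinct points to a
scheme of the same kind. Hence $\pi(Z_0) \subset \Aff^n \subset \PP^n$
lies in $\Sigma_{\br}(\PP^n) \cap \Sigma_{\bs}(\PP^n)$. This
intersection is projective and stable under $\GL_{n+1}$, so it
contains a $B$-fixed point $Z$. Now apply Lemma \ref{lem:borel} to $Z$
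for both $\br$ and $\bs$, and use $\dim \cO(Z) = d$.
\end{proof}

\begin{ex}
Let $n = 2$ and $d = 6$. The profiles of $(3,0)$ and $(2,2)$ are
$(3,2,1,0,\ldots)$ and $(4,2,0,\ldots)$. Their maxima add up to $7$.
We recover the classical fact that a triple point in the plane is not
a limit of two double points, although the lengths agree.
\end{ex}

\section{Pairwise disjoint components}
\label{sec:main}

In the plane, the sets $\Sigma_{\br}$ are merely closed subsets of an
irreducible variety. In dimension at least four they can contain whole
components. Let $r_0$ be the integer from Theorem \ref{thm:thin}.

\begin{lem} \label{lem:component}
Let $n \geq 4$. Assume that each $r_i$ is a multiple of $5$ with
$r_i \geq r_0$, and that
\begin{equation} \label{eq:room}
\sum_{i=1}^n \lambda(r_i+4) \leq d.
\end{equation}
Then $\Sigma_{\br}(V)$ contains an irreducible component of
$\Hilb^d(V)$.
\end{lem}

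\begin{proof}
For each $i$, choose an ideal $I_i$ as in Theorem \ref{thm:thin} with
$r = r_i$. Its colength $d_i$ is at most $\lambda(r_i+4)$, so
$m = d - \sum d_i$ is non-negative. Choose a set $E$ of $n+m$ points
of $V$ and a morphism $\pi$ as in Remark \ref{rem:facts}(iv). There is
a subscheme $Z \subset V$ with support $E$ such that $\pi(Z)$ is the
disjoint union of $m$ reduced points and of translates of the schemes
defined by $I_1,\ldots,I_n$.

By Remark \ref{rem:facts}(iii) and Proposition \ref{prop:nbhd}, every
scheme in some neighborhood of $\pi(Z)$ in $\Hilb^d(\Aff^n)$ contains
fat points of multiplicities $r_1,\ldots,r_n$ at distinct points. By
Remark \ref{rem:facts}(iv), the same is true in a neighborhood of $Z$
in $\Hilb^d(V)$. Hence every irreducible component through $Z$ lies in
$\Sigma_{\br}(V)$.
\end{proof}

It remains to find many vectors $\br$ whose profiles are far apart.

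\begin{thm} \label{thm:main}
For each $n \geq 4$ there are constants $c > 0$ and $d_0$ with the
following property. Let $V$ be a smooth quasi-projective variety of
dimension $n$ over an algebraically closed field, and let
$d \geq d_0$. Then $\Hilb^d(V)$ has at least $c\, d^{1-1/n}$ pairwise
disjoint irreducible components.
\end{thm}

\begin{proof}
All implied constants in this proof depend only on $n$. Let $w$ be the
largest integer with $n\,\lambda(2nw+4) \leq d$. For large $d$ we have
$w \geq r_0$, and $w$ lies between two positive constant multiples of
$d^{1/n}$.

Call $\br$ {\em admissible} if $r_2,\ldots,r_n$ are multiples of $5$
with
\begin{equation} \label{eq:ranges}
(2(n-i)+1)\,w \leq r_i \leq (2(n-i)+2)\,w,
\end{equation}
and $r_1$ is the largest multiple of $5$ for which \eqref{eq:room}
holds. By the choice of $w$, we then have
$r_1 \geq 2nw - 4 \geq (2n-1)w$. So the lower bound in
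\eqref{eq:ranges} is also true for $i = 1$. Moreover, $r_1 = O(w)$
because $\lambda(r_1) \leq d$. The maximality of $r_1$ gives
$d < \lambda(r_1+9) + \sum_{i \geq 2} \lambda(r_i+4)$, and therefore
\begin{equation} \label{eq:slack}
d - \sum_{e \geq 0} f_{\br}(e) = d - \sum_{i=1}^n \lambda(r_i)
= O(w^{n-1}).
\end{equation}

Suppose that $\br$ and $\bs$ are admissible and that $\Sigma_{\br}(V)$
meets $\Sigma_{\bs}(V)$. Using the identity
$|a-b| = 2\max\{a,b\} - a - b$, Proposition \ref{prop:profile}, and
\eqref{eq:slack}, we obtain
\begin{equation} \label{eq:close}
\sum_{e \geq 0} |f_{\br}(e) - f_{\bs}(e)| = O(w^{n-1}).
\end{equation}
We show by induction on $i$ that $|r_i - s_i| = O(1)$. Consider an
integer $e$ with
$$ 0 \leq e - 2(n-i)w \leq w/2. $$
The difference $f_{\br}(e) - f_{\bs}(e)$ is the sum of the terms
$\nu(r_j-e) - \nu(s_j-e)$, $1 \leq j \leq n$. We estimate them by
means of the formula $\nu(m+1) - \nu(m) = \binom{m+n-2}{n-2}$ for
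$m \geq 0$. The terms with $j > i$ vanish by \eqref{eq:ranges}. The
terms with $j < i$ are $O(w^{n-2})$ by the induction hypothesis.
Finally, $r_i - e$ and $s_i - e$ are at least $w/2$. Hence
$$ |f_{\br}(e) - f_{\bs}(e)| \geq
|r_i - s_i|\, \frac{(w/2)^{n-2}}{(n-2)!} - O(w^{n-2}). $$
There are at least $w/2$ such integers $e$. Summing over them and
comparing with \eqref{eq:close}, we get $|r_i - s_i| = O(1)$, which
completes the induction.

Thus there is a multiple $Q$ of $5$, depending only on $n$, such that
$\Sigma_{\br}(V)$ and $\Sigma_{\bs}(V)$ are disjoint whenever $\br$
and $\bs$ are admissible and $|r_i - s_i| \geq Q$ for some $i$. At
least $\lfloor w/Q \rfloor^{n-1}$ admissible vectors $\br$ have
$r_2,\ldots,r_n$ divisible by $Q$. The corresponding sets
$\Sigma_{\br}(V)$ are pairwise disjoint, and each of them contains an
irreducible component of $\Hilb^d(V)$ by Lemma \ref{lem:component}.
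\end{proof}

\section{Consequences and further questions}
\label{sec:final}

Following Reeves \cite{Re}, consider the {\em incidence graph} of a
Hilbert scheme. Its vertices are the irreducible components, and two
of them are adjacent if they meet.

\begin{cor}
Let $n \geq 4$, let $V$ be $\Aff^n$ or $\PP^n$, and let $d$ be
sufficiently large.
\begin{itemize}
\item[(a)] The incidence graph of $\Hilb^d(V)$ has diameter exactly
two.
\item[(b)] A subset of $\Hilb^d(V)$ that meets every irreducible
component has at least $c\, d^{1-1/n}$ elements. In particular, the
components have no common point.
\end{itemize}
\end{cor}

\begin{proof}
As recalled in the introduction, every component meets the smoothable
component, so the diameter is at most two. The remaining claims follow
from Theorem \ref{thm:main}.
\end{proof}

The lengths $d$ in our proof are large. If one allows more variables
and asks for only one pair of disjoint components, then a small
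example can be extracted from a theorem of Shafarevich. We have not
seen this noted before.

\begin{ex}
Let $K$ have characteristic zero. Denote by
$E_e \subset \Hilb^{1+n+e}(\Aff^n)$ the closed set of schemes $Z$ with
$2P \subset Z \subset 3P$ for some point $P$. Shafarevich \cite{Sh}
proved that $E_e$ is an irreducible component if
$3 \leq e \leq \frac{(n-1)(n-2)}{6} + 2$ and $(n,e) \neq (5,4)$.

Take $n = 12$. Then $E_{19}$ is a component of
$\Hilb^{32}(\Aff^{12})$. By Remark \ref{rem:facts}(iii), so is the
closure $C$ of the set of disjoint unions of two members of $E_3$. For
$Z \in E_{19}$, the restriction map $R_{\leq 2} \to \cO(Z)$ is
surjective. On the other hand, a general $Z \in C$ contains two double
points, so it meets the line through them in a scheme of length at
least four. Hence its restriction map is not surjective. Failure of
surjectivity is a closed condition, and therefore
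$C \cap E_{19} = \varnothing$.
\end{ex}

The construction in Section \ref{sec:stair} needs two groups of at
least two variables. Thus one dimension is not covered by our results.

\begin{question}
Does $\Hilb^d(\Aff^3)$ have disjoint irreducible components when $d$
is large?
\end{question}

Proposition \ref{prop:profile} is valid for $n = 3$. What we lack is a
supply of components whose general members contain a fat point of
almost their full length.

We also do not claim that the bound in Theorem \ref{thm:main} has the
right order of magnitude. Each component of $\Hilb^d(\Aff^n)$ contains
a Borel-fixed ideal, so the number of Borel-fixed ideals of colength
$d$ bounds the number of pairwise disjoint components from above.

\begin{question}
For fixed $n$, is the largest number of pairwise disjoint irreducible
components of $\Hilb^d(\Aff^n)$ bounded by a polynomial in $d$?
\end{question}

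\end{document}
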